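\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{summary}{\begin{quote}\small}{\end{quote}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
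\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SO}{SO}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Manifolds with Undecidable Jordan Property]{Constructing Compact Manifolds with Undecidable Jordan Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghys asked whether the finite groups acting on a closed manifold have abelian subgroups of bounded index. The answer depends on the manifold, and no general method of finding it has been known. We prove that no algorithm finds it in any dimension $n\geq 5$, for smooth or for continuous actions.

For every $n\geq 8$ and every recursively enumerable set $P$ of odd primes, we construct a closed $n$-manifold on which, for all but finitely many primes $p$, a non-abelian $p$-group acts faithfully exactly when $p\in P$. This determines the precise complexity of the question of Ghys: in these dimensions, the Jordan property of the diffeomorphism group is $\Sigma^0_2$-complete.
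\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We measure in two ways how far the finite subgroups of a transformation group are from being abelian.

\begin{defn}[{\cite[Definition~2.1]{Popov}}]
A group $\mathcal G$ is \emph{Jordan} if for some integer $J$, each finite subgroup of $\mathcal G$ has an abelian subgroup of index at most $J$.
\end{defn}

\begin{defn}
A prime $p$ is \emph{exceptional} for $\mathcal G$ if $\mathcal G$ contains a non-abelian finite $p$-group. We write $\Exc(\mathcal G)$ for the set of these primes.
\end{defn}

Proper subgroups of a $p$-group have index at least $p$, so a Jordan group has only finitely many exceptional primes.

\subsection{Exceptional primes and Theorem~\ref{thm:main}}

Ghys asked whether $\Diff(M)$ is Jordan for every closed manifold $M$. The next two results show that the answer depends on $M$.

\begin{thm}[{\cite{RieraHomeo}, see also \cite[Theorem~2.2(3)]{Survey}}]\label{thm:euler}
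Let $X$ be a connected topological manifold, not necessarily compact. If $H_*(X;\Z)$ is finitely generated and $\chi(X)\neq 0$, then $\Homeo(X)$ is Jordan.
\end{thm}

\begin{thm}[\cite{CPS14}]\label{thm:T2S2}
The group $\Diff(\T^2\times\Sph^2)$ is not Jordan.
\end{thm}

This leaves the problem of telling the two kinds of manifolds apart.

\begin{question}[{\cite[\S2]{Survey}, \cite[Question~1.3(1)]{Daura25}}]\label{q:main}
For which closed connected manifolds $M$ is $\Homeo(M)$ Jordan?
\end{question}

Mundet~i~Riera points out in \cite{Survey} that no characterisation is known, and Daura Serrano notes in \cite{Daura25} the lack of a general method for settling a given case. We show that there can be no such method, and that the same holds for $\Diff(M)$. The reason is that the exceptional primes can be prescribed almost at will.

\begin{thm}[Main statement]\label{thm:main}
For every $n\geq 8$, there is an algorithm that turns a Turing machine enumerating a set $P$ of odd primes into a closed connected smooth $n$-manifold $M$ with the following properties.
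\begin{enumerate}
\item $P\subseteq\Exc(\Diff(M))$. In particular, if $P$ is infinite, then $\Diff(M)$ is not Jordan.
\item $\Exc(\Homeo(M))\setminus P$ is finite.
\item If $P$ is finite, then $\Homeo(M)$ is Jordan.
\end{enumerate}
\end{thm}

\begin{rem}[Constructed manifolds]
We will have $M=E\times\Sph^2$, where $E$ fibres over $\T^{n-6}$ with a $4$-dimensional fibre. For example, let $P$ be the set of twin primes. We get a closed $8$-manifold that is a counterexample to the conjecture of Ghys if and only if the twin prime conjecture is true.
\end{rem}

Theorem~\ref{thm:main} is sharp for smooth actions, in the following two senses. The way a manifold is given to an algorithm is fixed in \S\ref{sec:notation}.

\begin{cor}[Exact complexity]\label{cor:complexity}
Let $n\geq 8$.
\begin{enumerate}
\item Among closed connected smooth $n$-manifolds, the Jordan property of $\Diff(M)$ is $\Sigma^0_2$-complete, and that of $\Homeo(M)$ is $\Sigma^0_2$-hard.
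\item A set of primes differs in finitely many elements from $\Exc(\Diff(M))$ for some such $M$ if and only if it is recursively enumerable.
\end{enumerate}
\end{cor}

So neither the Jordan manifolds nor the non-Jordan ones can be listed by a machine, and even an oracle for the halting problem cannot decide between them. The problem does not get easier if the non-Jordan manifolds are promised to be far more symmetric. Recall that a group has \emph{rank at most $r$} if each of its subgroups has a generating set of size at most $r$. Write $W_0,W_1,\dots$ for a standard list of the recursively enumerable subsets of $\N$.

\begin{thm}\label{thm:gap}
For every $r\geq2$, there is an algorithm assigning to each $e\in\N$ a closed connected smooth manifold $M_e$, of dimension depending only on $r$, such that
\begin{enumerate}
\item if $W_e$ is finite, then $\Homeo(M_e)$ is Jordan;
\item if $W_e$ is infinite, then all finite nilpotent groups of class at most $2$ and rank at most $r$ embed in $\Diff(M_e)$.
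\end{enumerate}
\end{thm}

\begin{rem}[Brief history]
Earlier work on Question~\ref{q:main} gives sufficient conditions in both directions. Besides the manifolds of Theorem~\ref{thm:euler}, the homeomorphism group is Jordan for integral homology spheres \cite{RieraHomeo}, and for manifolds with a map of non-zero degree to a torus \cite{RieraDiscrete} or to a nilmanifold \cite{Daura25}. The same holds for a large class of aspherical manifolds \cite{Daura24}.

In the other direction, Csikós, Pyber and Endre Szabó obtained Theorem~\ref{thm:T2S2} by adapting Zarhin's use of theta groups \cite{Zarhin}. Mundet~i~Riera \cite{RieraNonJordan} and Dávid R.~Szabó \cite{Szabo} found many more examples by completing equivariant line bundles over tori to trivial bundles. If `abelian' is relaxed to `nilpotent', then the answer is positive for every compact manifold \cite{CPS22}.

Our non-abelian actions are pulled back from those of \cite{CPS14,RieraNonJordan,Szabo}, and the rotation morphism of \S\ref{sec:rotation} is a version of the one used in \cite{RieraDiscrete,Survey}. Obtaining large cyclic actions from mapping tori that cover other mapping tori is also a known device, cf.\ \cite{CWY} and \cite[Theorem~1.11]{RieraDiscrete}. Moving unsolvable problems from groups to manifolds goes back to Markov \cite{Markov}. The main new ingredient is Proposition~\ref{prop:group}. It lets us prescribe the roots of a monodromy in a way that controls \emph{all} finite group actions on the total space.
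\end{rem}

\subsection{Low dimensions and Theorem~\ref{thm:low}}

In dimension at most $3$, every compact manifold has a Jordan homeomorphism group \cite[Theorem~2.2(1)]{Survey}. A second construction shows that undecidability begins in dimension $5$ at the latest, even within a single homology type.

\begin{thm}[Main statement in low dimensions]\label{thm:low}
For every $n\geq5$, there is an algorithm assigning to each $e\in\N$ a closed connected smooth $n$-manifold $M_e$ with the integral homology of $\T^{n-2}\times\Sph^2$, such that
\begin{enumerate}
\item if $W_e=\emptyset$, then $\Homeo(M_e)$ is Jordan;
\item if $W_e\neq\emptyset$, then $\Diff(M_e)$ is not Jordan.
\end{enumerate}
Hence in dimension $n$, the Jordan property is undecidable both for homeomorphism groups and for diffeomorphism groups.
\end{thm}

\begin{rem}[Scope]
These results settle the algorithmic form of Question~\ref{q:main} in every dimension except $4$, about which we prove nothing. They do not exclude a characterisation in terms of non-computable invariants, and they do not address simply connected manifolds. Through Theorem~\ref{thm:euler}, they depend on the classification of finite simple groups.
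\end{rem}

\subsection{Structure of the paper and overview of ideas}

The proof of Theorem~\ref{thm:main} starts by replacing $P$ with the subgroup $A\leq\Q$ generated by $1$ and the numbers $1/p$ for $p\in P$. It then has four steps.

First, in \S\ref{sec:groups}, we build a finitely presented group $\Pi$ with an element $g$ that has an $m$th root whenever $1/m\in A$. Higman's embedding theorem alone would give this. However, we must also limit the roots of conjugation by $g$ in the whole of $\Aut(\Pi)$, and a Higman embedding gives no control over automorphisms. We regain control by attaching two copies of a central extension of Thompson's group $T$. They allow a wreath product $(\Z/2)\wr A$ to be recovered from $g$ by taking centralisers and commutators.

Second, in \S\ref{sec:bundle}, we push discs along $g$ in copies of a $4$-manifold with fundamental group $\Pi$. This gives the monodromy of a bundle $E\to\T^d$. Roots of $g$ become finite groups of diffeomorphisms of $E$ that translate the base.

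Third, in \S\ref{sec:theta}, we use these translations to transfer actions of Heisenberg groups from $\T^d\times\Sph^2$ to $E\times\Sph^2$.

Fourth, in \S\ref{sec:obstruction}, we show that up to bounded index, an arbitrary finite group acting on $E\times\Sph^2$ can only translate the base by elements of $(A/\Z)^d$. The part that does not translate is handled by Theorem~\ref{thm:euler}. The meaning of `translate' for an action that need not respect the bundle is supplied by \S\ref{sec:rotation}.

These steps are combined in \S\ref{sec:proofs}. Theorem~\ref{thm:low} is proved in \S\ref{sec:low}, using only \S\ref{sec:freeProducts}, \S\ref{sec:rotation} and Lemma~\ref{lem:theta}.

\subsection{Notation}\label{sec:notation}

We write $c_g(h)=ghg^{-1}$, $C_G(S)$ for the centraliser of $S$ in $G$, and $G'$ for the commutator subgroup. A group is \emph{freely indecomposable} if it is non-trivial and is not a free product of two non-trivial groups. We set $\T^d=\R^d/\Z^d$ and $\T^d[m]=(\frac1m\Z/\Z)^d$.

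A \emph{code} of a closed smooth manifold is a formula in the language of ordered fields that defines a $C^1$-submanifold of some $\R^k$ which is $C^1$-diffeomorphic to it. Every closed smooth manifold has a code by Nash's theorem \cite{Nash}, whose proof allows rational coefficients. A code determines the manifold up to diffeomorphism. Our algorithms take and return codes; a triangulation can be computed from a code \cite[Chapter~5]{BPR}.

A set of finite objects is $\Sigma^0_2$ if it has the form $\{x:\exists a\,\forall b\;R(x,a,b)\}$ for a decidable relation $R$. It is \emph{$\Sigma^0_2$-hard} if every $\Sigma^0_2$ set is its preimage under a computable map, and \emph{$\Sigma^0_2$-complete} if it is both. The set $\{e:W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete \cite[\S IV.3]{Soare}.

\section{Group theory}\label{sec:groups}

\begin{summary}
We construct a finitely presented group with an inner automorphism whose roots are governed by a given subgroup of $\Q$. We then explain how a free product makes inner automorphisms of its factors visible as outer automorphisms.
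\end{summary}

\subsection{An element with prescribed roots}

\begin{summary}
The required control over automorphisms is easy to obtain in a wreath product. We carry it through two applications of Higman's theorem.
\end{summary}

Throughout this subsection, $A$ is a recursively enumerable subgroup of $\Q$ containing $\Z$.

\begin{thm}[{\cite{Higman}, in the uniform form of \cite[\S2]{Chiodo}}]\label{thm:Higman}
There is an algorithm which, from a recursively enumerable presentation of a countable group $U$, computes a finite presentation of a group $V$ and an embedding $U\to V$. The embedding is given by a computable assignment of words to the generators of $U$.
\end{thm}

\begin{defn}
Write the element $a\in A$ multiplicatively as $x^a$, and let $B=\F_2[A]$ be the group ring. Define $L=B\rtimes A=(\Z/2)\wr A$, where $A$ acts on the additive group of $B$ by multiplication.
\end{defn}

The group $L$ is generated by an element $y$ and the $x^a$, subject to the relations $x^ax^b=x^{a+b}$, $y^2=1$ and $[y,x^ayx^{-a}]=1$. So an enumeration of $A$ gives a recursively enumerable presentation of $L$.

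\begin{lem}\label{lem:wreath}
We have $C_L(x^2)=A$, and $L$ has trivial centre. There is a morphism $\tau_L\colon C_{\Aut(L)}(c_x^2)\to A$ with $\tau_L(c_x)=1\in\Q$.
\end{lem}

\begin{proof}
Comparing highest and lowest terms shows that $B$ is an integral domain whose only units are the $x^a$. An element $(f,x^a)\in L$ commutes with $x^2$ exactly when $(x^2-1)f=0$, that is, when $f=0$. As $A$ acts faithfully on $B$, the centre of $L$ is trivial.

Let $\alpha\in\Aut(L)$ commute with $c_x^2$. Then $\alpha(x^2)=x^2$, since the centre is trivial. The subgroup $B$ consists of the elements of finite order, so $\alpha$ preserves it and induces an automorphism of $L/B=A$. This automorphism fixes the number $2\in A\leq\Q$, so it is the identity. Consequently $\alpha|_B$ is $\F_2[A]$-linear. It is therefore multiplication by a unit $x^a$, and we put $\tau_L(\alpha)=a$.
\end{proof}

\begin{lem}\label{lem:Thompson}
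There is a finitely presented group $D$ with a central element $z\neq1$ such that $z$ has an $m$th root for every $m\geq 1$, $D'\neq1$ and $C_D(D')=\langle z\rangle$.
\end{lem}

\begin{proof}
Thompson's group $T$ of dyadic piecewise affine homeomorphisms of $\R/\Z$ is infinite, simple and finitely presented \cite{CFP}. Let $D$ be the group of all lifts of its elements to $\R$, and let $z$ be translation by $1$. Then $z$ is central and $D/\langle z\rangle=T$, so $D$ is finitely presented. The subgroup $D'$ maps onto $T$, whose centre is trivial. Hence $D'\neq1$ and $C_D(D')=\langle z\rangle$.

Cut $[0,1]$ into $m$ standard dyadic intervals and extend this subdivision to $\R$ periodically. The map sending each interval affinely onto the next one lies in $D$, and its $m$th power is $z$.
\end{proof}

\begin{lem}\label{lem:centraliser}
Let $U\leq V$ be groups and let $V^+=V*_U(U\times D)$. If $u\in U$ and $1\neq w\in D$, then $C_{V^+}(uw)=C_U(u)\times C_D(w)$.
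\end{lem}

\begin{proof}
In the Bass--Serre tree of $V^+$, consider the vertex with stabiliser $U\times D$. Since $U$ is normal in $U\times D$, every edge at this vertex has stabiliser $U$. So $uw$ fixes this vertex but no edge at it, and hence no other vertex. Anything commuting with $uw$ must then fix the same vertex.
\end{proof}

\begin{prop}[Prescribed roots]\label{prop:group}
From an enumeration of $A$, one can compute a finite presentation of a group $\Pi$ and a word representing an element $g\in\Pi$ such that
\begin{enumerate}
\item $\Pi$ is freely indecomposable and not cyclic;
\item $g$ has an $m$th root in $\Pi$ whenever $1/m\in A$;
\item there is a morphism $\tau\colon C_{\Aut(\Pi)}(c_g^2)\to A$ with $\tau(c_g)=1\in\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(D_1,z_1)$ and $(D_2,z_2)$ be copies of $(D,z)$. Use Theorem~\ref{thm:Higman} to embed $L$ in a finitely presented group $V_1$, and put
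\[H=V_1*_L(L\times D_1).\]
This is the quotient of $V_1*D_1$ in which the generators of $D_1$ are made to commute with those of $L$. So $H$ is finitely generated and has a recursively enumerable presentation. Use Theorem~\ref{thm:Higman} again to embed $H$ in a finitely presented group $V_2$, and put
\[\Pi=\bigl(V_2*_H(H\times D_2)\bigr)\times\Z .\]
Since $H$ is finitely generated, only finitely many commutation relations are needed this time. Thus we obtain a finite presentation of $\Pi$. The group $\Pi$ contains $L\times D_1\times D_2\times\Z$, and we define $g=xz_1z_2$.

A free product of two non-trivial groups has trivial centre, which gives (1). If $1/m\in A$ and $w_i\in D_i$ satisfies $w_i^m=z_i$, then $(x^{1/m}w_1w_2)^m=g$. This is (2).

For (3), apply Lemma~\ref{lem:centraliser} twice. For $l\in L$ and $1\neq w_i\in D_i$, we get
\begin{equation}\label{eq:centraliser}
C_\Pi(lw_1w_2)=C_L(l)\times C_{D_1}(w_1)\times C_{D_2}(w_2)\times\Z .
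\end{equation}
In particular, $S=C_\Pi(g^2)$ equals $A\times D_1\times D_2\times\Z$ by Lemma~\ref{lem:wreath}, because $z$ has infinite order. Hence $S'=D_1'\times D_2'$. This subgroup contains an element $w_1w_2$ with both $w_i\neq1$. By \eqref{eq:centraliser}, its centraliser lies in $L\times D_1\times D_2\times\Z$. So Lemma~\ref{lem:Thompson} gives
\[C_\Pi(S')=L\times\langle z_1\rangle\times\langle z_2\rangle\times\Z .\]
As $L$ has trivial centre, the quotient of $C_\Pi(S')$ by its centre is $L$.

An automorphism $\alpha$ of $\Pi$ commuting with $c_g^2$ preserves $S$, the fixed subgroup of $c_g^2$. It then preserves $S'$ and $C_\Pi(S')$, and so induces an automorphism $\bar\alpha$ of $L$. The map $\alpha\mapsto\bar\alpha$ is a morphism sending $c_g$ to $c_x$. Hence $\bar\alpha$ commutes with $c_x^2$, and we can define $\tau(\alpha)=\tau_L(\bar\alpha)$.
\end{proof}

\subsection{Free products}\label{sec:freeProducts}

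\begin{summary}
We record, with proofs, two standard consequences of the Kurosh subgroup theorem.
\end{summary}

\begin{lem}\label{lem:freeProduct}
Let $\Delta$ be the free product of a family $(\Pi_i)_{i\in I}$ of freely indecomposable groups, none of which is infinite cyclic.
\begin{enumerate}
\item Every automorphism of $\Delta$ permutes the conjugacy classes of the subgroups $\Pi_i$. Thus $\Out(\Delta)$ acts on $I$. Denote the kernel of this action by $\Out^0(\Delta)$.
\item Suppose $|I|\geq2$. For each $i\in I$, there is a morphism $\sigma_i\colon\Out^0(\Delta)\to\Aut(\Pi_i)$ such that $\sigma_i([\beta])=\beta|_{\Pi_i}$ whenever $\beta\in\Aut(\Delta)$ preserves every factor.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\beta\in\Aut(\Delta)$. By the Kurosh subgroup theorem \cite[\S IV.1]{LS}, $\beta(\Pi_i)$ lies in some conjugate $w\Pi_jw^{-1}$. Likewise $\beta^{-1}(w\Pi_jw^{-1})$ lies in a conjugate of a factor, and it contains $\Pi_i$. Distinct conjugates of factors intersect trivially, so $\beta(\Pi_i)=w\Pi_jw^{-1}$.

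(2) Fix $j\neq i$. A representative of a class in $\Out^0(\Delta)$ preserves the normal closure of the factors other than $\Pi_i$ and $\Pi_j$. Passing to the quotient, we may assume that $\Delta=\Pi_i*\Pi_j$. It suffices to show that each class in $\Out^0(\Delta)$ then has exactly one representative preserving both factors.

Choose a representative $\beta$ with $\beta(\Pi_i)=\Pi_i$ and $\beta(\Pi_j)=w\Pi_jw^{-1}$. We may multiply $w$ on the right by an element of $\Pi_j$. By changing the representative, we may also multiply it on the left by an element of $\Pi_i$. So either $w=1$, or the reduced form of $w$ starts in $\Pi_j$ and ends in $\Pi_i$. In the second case, there is no cancellation in an alternating product of non-trivial elements of $\Pi_i$ and $w\Pi_jw^{-1}$. No such product lies in $\Pi_j$, contradicting the surjectivity of $\beta$. This proves existence. For uniqueness, an element normalising both factors lies in $\Pi_i\cap\Pi_j=1$.
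\end{proof}

\section{Rotation}\label{sec:rotation}

\begin{summary}
A free abelian covering splits any finite group action, up to bounded index, into a finite subgroup of a torus and a finite group acting on the covering space. This is used for both main statements.
\end{summary}

Let $M$ be a closed connected manifold, and let $\hat M\to M$ be a connected regular covering with deck group $\Z^d$. Call a finite subgroup $G\leq\Homeo(M)$ \emph{admissible} if it acts trivially on $H^1(M;\Z)$.

\begin{lem}\label{lem:rotation}
There is a constant $c_0$ such that every finite subgroup of $\Homeo(M)$ has an admissible subgroup of index at most $c_0$.

Let $G$ be admissible, and let $\hat G\leq\Homeo(\hat M)$ be the group of all lifts of elements of $G$. Then the following hold.
\begin{enumerate}
\item $\Z^d$ is central in $\hat G$, and $\hat G/\Z^d=G$.
\item There is a morphism $\rho\colon\hat G\to\Q^d$ that is the identity on $\Z^d$. On every subgroup of $\hat G$ containing $\Z^d$, it is the only such morphism.
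\item The kernel $K$ of the induced morphism $\bar\rho\colon G\to(\Q/\Z)^d$ is isomorphic to a subgroup of $\Homeo(\hat M)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Minkowski's theorem, the finite subgroups of $\Aut(H^1(M;\Z))$ have bounded order. This gives $c_0$.

The covering is given by a surjection $\pi_1(M)\to\Z^d$, that is, by $d$ classes in $H^1(M;\Z)$. These are fixed by $G$. Hence every element of $G$ lifts, and the lifts commute with the deck transformations. This is (1).

The transfer from $\hat G$ to its central subgroup $\Z^d$ is the map $\gamma\mapsto\gamma^{|G|}$. So this map is a morphism, and dividing it by $|G|$ in $\Q^d$ gives $\rho$. Uniqueness holds because $\gamma^{|G|}\in\Z^d$ for all $\gamma$, and $\Q^d$ is torsion-free. This is (2).

Finally, each element of $K$ has exactly one lift in $\ker\rho$. So $K\cong\ker\rho\leq\Homeo(\hat M)$.
\end{proof}

\section{Exceptional primes and Theorem~\ref{thm:main}}

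\begin{summary}
We turn the group of Proposition~\ref{prop:group} into a manifold, and bound the finite groups acting on it from below and from above.
\end{summary}

In \S\S\ref{sec:bundle}--\ref{sec:obstruction}, we fix an integer $d\geq2$, a recursively enumerable group $\Z\leq A\leq\Q$, and the pair $(\Pi,g)$ of Proposition~\ref{prop:group}.

\subsection{Associated bundle over a torus}\label{sec:bundle}

\begin{summary}
Pushing a disc along $g$ gives a mapping class that inherits the roots of $g$. We use $d$ copies of it, with disjoint supports, as the monodromy of a bundle over $\T^d$.
\end{summary}

Let $N$ be a closed connected oriented smooth $4$-manifold with $\pi_1(N)=\Pi$. After taking connected sums with copies of $\Sph^2\times\Sph^2$, we may assume that $\chi(N)\geq2$. Fix a closed $4$-disc $O\subset N$ centred at the base point. Let $\Diff(N,O)$ be the group of diffeomorphisms fixing $O$ pointwise.

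Move $O$ along a loop representing $g^{-1}$ back to its original position, and extend this motion to an isotopy of $N$ starting at the identity. The isotopy ends at some $f\in\Diff(N,O)$, which induces $c_g$ on $\pi_1(N)$. Put $\varphi=f^2$. Taking the square removes the dependence on the framing of the loop.

\begin{lem}\label{lem:root}
If $1/m\in A$, then there is $\psi\in\Diff(N,O)$ such that $\psi^m$ is isotopic to $\varphi$ within $\Diff(N,O)$.
\end{lem}

\begin{proof}
The space of orientation preserving embeddings of $O$ in $N$ is homotopy equivalent to the oriented frame bundle $\Fr(N)$. By isotopy extension, there is a connecting morphism
\[\partial\colon\pi_1(\Fr(N))\to\pi_0(\Diff(N,O)).\]
By construction, $[f]=\partial(\ell)$ for a lift $\ell$ of $g^{-1}$.

The kernel of the surjection $\pi_1(\Fr(N))\to\Pi$ is a quotient of $\pi_1(\SO(4))=\Z/2$. So it has order at most $2$ and is central. By Proposition~\ref{prop:group}(2), $g^{-1}$ has an $m$th root; let $\lambda$ be a lift of it. Then $\lambda^m$ and $\ell$ differ by an element of this kernel, hence $\lambda^{2m}=\ell^2$. Any representative $\psi$ of $\partial(\lambda^2)$ will do.
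\end{proof}

\begin{defn}\label{defn:E}
Let $F$ be the connected sum of $d$ copies of $N$. To form it, remove from each copy a small open disc in the interior of $O$, and glue the results to $\Sph^4$ with $d$ discs removed. For $h\in\Diff(N,O)$, let $h^{(i)}\in\Diff(F)$ act as $h$ on the $i$th copy and as the identity elsewhere. Diffeomorphisms with different superscripts have disjoint supports, so they commute.

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Define $E(h)=(F\times\R^d)/\Z^d$, where the $i$th generator $t_i$ of $\Z^d$ acts by
\[t_i(q,s)=(h^{(i)}(q),s+e_i).\]
This is a closed connected $(d+4)$-manifold with a bundle projection $\pi\colon E(h)\to\T^d$. We put $E=E(\varphi)$.
\end{defn}

Note that
\begin{equation}\label{eq:euler}
\chi(F)=2+d(\chi(N)-2)\geq2 .
\end{equation}
Moreover, $\pi_1(F)=\Pi_1*\dots*\Pi_d$ with $\Pi_i=\Pi$. The diffeomorphism $\varphi^{(i)}$ induces $c_g^2$ on $\Pi_i$ and the identity on the other factors.

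\begin{prop}[Lifting translations]\label{prop:translations}
If $1/m\in A$, then $\T^d[m]$ acts smoothly on $E$, and $\pi$ is equivariant for the translation action on $\T^d$.
\end{prop}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:root}. The commuting diffeomorphisms
\[(q,s)\mapsto(\psi^{(i)}(q),s+e_i/m)\]
define an action of $(\frac1m\Z)^d$ on $F\times\R^d$. It descends to an action of $\T^d[m]$ on $E(\psi^m)$ covering the translations. So it is enough to identify $E(\psi^m)$ with $E$ over $\T^d$.

Choose a smooth path $(h_u)_{u\in[0,1]}$ in $\Diff(N,O)$ that equals $\id$ near $0$ and $\varphi\psi^{-m}$ near $1$. The rule $h_{u+1}=\varphi h_u\psi^{-m}$ extends it smoothly to all $u\in\R$. The diffeomorphism
\[(q,s)\mapsto\bigl(h_{s_1}^{(1)}\circ\dots\circ h_{s_d}^{(d)}(q),\,s\bigr)\]
of $F\times\R^d$ then carries the $\Z^d$-action defining $E(\psi^m)$ to the one defining $E(\varphi)$.
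\end{proof}

\begin{lem}\label{lem:effective}
A code of $E$ can be computed from $d$ and an enumeration of $A$.
\end{lem}

\begin{proof}
Proposition~\ref{prop:group} provides a finite presentation of $\Pi$ and a word for $g$. Search through all tuples consisting of a code $N$, a semialgebraic $C^1$ disc $O\subset N$, a semialgebraic $C^1$ isotopy of $N$, and a sequence of Tietze transformations from the edge-path group of a triangulation of $N$ to $\Pi$. If a tuple has the properties required at the start of this subsection, then this can be verified in finite time. This uses the Tarski--Seidenberg theorem, effective triangulation \cite{BPR}, and an enumeration of the consequences of the relations of $\Pi$.

The search terminates, because a disc in a Nash manifold can be moved along any loop by finitely many semialgebraic $C^1$ isotopies supported in charts. Definition~\ref{defn:E} now presents $E$ by finitely many semialgebraic charts with semialgebraic $C^1$ transition maps. Piecewise polynomial $C^1$ bump functions on these charts give an embedding into a Euclidean space, and hence a code. Replacing the $C^1$ isotopy by a smooth approximation does not change the $C^1$-diffeomorphism type of $E$, by the last paragraph of the proof of Proposition~\ref{prop:translations}.
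\end{proof}

\subsection{Associated actions of nilpotent groups}\label{sec:theta}

\begin{summary}
We recall two families of actions on trivial bundles over tori, and pull them back to $E$.
\end{summary}

Let $Y$ be a closed smooth manifold. We say that an action of $G$ on $\T^d\times Y$ \emph{covers} a morphism $\theta\colon G\to\T^d$ if each $\gamma\in G$ changes the first coordinate by adding $\theta(\gamma)$. The next lemma is a form of Theorem~\ref{thm:T2S2}, cf.\ \cite{CPS14,RieraNonJordan}.

\begin{lem}\label{lem:theta}
For every odd prime $p$ and every $d\geq2$, a non-abelian group of order $p^3$ acts smoothly and faithfully on $\T^d\times\Sph^2$, covering a morphism to $\T^d[p]$.
\end{lem}

\begin{proof}
It is enough to treat $d=2$. Define diffeomorphisms of $\R^2\times\C^2$ by
\begin{align*}
u(s_1,s_2,w_1,w_2)&=(s_1+\tfrac1p,\,s_2,\,w_1,\,w_2),\\
v(s_1,s_2,w_1,w_2)&=(s_1,\,s_2+\tfrac1p,\,e^{2\pi is_1}w_1,\,e^{-2\pi is_1}w_2).
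\end{align*}
Then $vu=\kappa uv$, where $\kappa$ multiplies $w_1$ by $e^{2\pi i/p}$ and $w_2$ by $e^{-2\pi i/p}$. The element $\kappa$ has order $p$ and commutes with $u$ and $v$. So $u^p$ and $v^p$ generate a central subgroup $\Z^2$ of $\langle u,v\rangle$, and the quotient $G$ is non-abelian of order $p^3$.

The group $G$ acts on the vector bundle $(\R^2\times\C^2)/\Z^2\to\T^2$, covering a morphism to $\T^2[p]$ with kernel $\langle\kappa\rangle$. This bundle is the sum of a line bundle and its conjugate, so its first Chern class vanishes. As the base is a surface, the bundle is trivial. Hence $G$ acts on its projectivisation $\T^2\times\mathbb{CP}^1$. There $\kappa$ rotates the fibres by the angle $4\pi/p$. Since $p$ is odd, the action is faithful.
\end{proof}

The following result is needed only for Theorem~\ref{thm:gap}. That the actions cover translations is part of their construction in \cite[\S4.3]{Szabo}.

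\begin{thm}[{\cite[\S4]{Szabo}}]\label{thm:Szabo}
For every $r\geq2$, there is $t\geq1$ with the following property. Put $d=2r\lfloor r/2\rfloor$ and $Y=(\mathbb{CP}^t)^r$. Then each finite nilpotent group of class at most $2$ and rank at most $r$ acts smoothly and faithfully on $\T^d\times Y$, covering a morphism to $\T^d$.
\end{thm}

\begin{prop}[Transfer of actions]\label{prop:transfer}
Suppose that a finite group $G$ acts smoothly and faithfully on $\T^d\times Y$, covering a morphism $\theta\colon G\to(A/\Z)^d$. Then $G$ embeds in $\Diff(E\times Y)$.
\end{prop}

\begin{proof}
Every finite subgroup of $A/\Z$ has the form $\frac1m\Z/\Z$. So $\theta(G)\leq\T^d[m]$ for some $m$ with $1/m\in A$. Let $G$ act on $E$ through $\theta$ and Proposition~\ref{prop:translations}. Then $G$ acts diagonally on the fibre product
\[E\times_{\T^d}(\T^d\times Y)\cong E\times Y.\]
This action is faithful, because the projection to $\T^d\times Y$ is surjective and equivariant.
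\end{proof}

\subsection{Excluding other actions}\label{sec:obstruction}

\begin{summary}
We compute the rotation morphism of an arbitrary finite group action from its effect on the fundamental group of the fibre.
\end{summary}

\begin{prop}\label{prop:obstruction}
Let $Y$ be a closed simply connected manifold with $\chi(Y)\neq0$. There is a constant $C$ such that every finite $G\leq\Homeo(E\times Y)$ has subgroups $K\lhd G_1\leq G$ with the following properties.
\begin{enumerate}
\item $[G:G_1]\leq C$.
\item $G_1/K$ is isomorphic to a subgroup of $(A/\Z)^d$.
\item $K$ has an abelian subgroup of index at most $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:rotation} to the covering $\hat M=F\times\R^d\times Y$ of $M=E\times Y$. At the cost of a factor $c_0$ in (1), we may assume that $G$ is admissible. Let $\hat G$, $\rho$, $\bar\rho$ and $K$ be as in that lemma.

The homology of $\hat M$ is finitely generated, and $\chi(\hat M)=\chi(F)\chi(Y)\neq0$ by \eqref{eq:euler}. So $\Homeo(\hat M)$ is Jordan by Theorem~\ref{thm:euler}. Since $K$ embeds in it, (3) follows.

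Put $G_1=\bar\rho^{-1}((A/\Z)^d)$, so that (2) holds. It remains to bound $[G:G_1]$. The action on $\hat M$ gives a morphism
\[\hat G\to\Out(\Delta),\qquad\Delta=\pi_1(\hat M)=\Pi_1*\dots*\Pi_d .\]
Lemma~\ref{lem:freeProduct} applies to $\Delta$ by Proposition~\ref{prop:group}(1). Let $\hat G_0$ be the preimage of $\Out^0(\Delta)$. It has index at most $d!$ in $\hat G$. The deck transformation $t_j$ induces the same outer automorphism as $\varphi^{(j)}$, so $\Z^d\leq\hat G_0$. Composing with the maps of Lemma~\ref{lem:freeProduct}(2), we get morphisms
\[\sigma_i\colon\hat G_0\to\Aut(\Pi),\qquad
\sigma_i(t_j)=\begin{cases}c_g^2&\text{if }j=i,\\ \id&\text{if }j\neq i.\end{cases}\]

Since $t_i$ is central in $\hat G$, the image of $\sigma_i$ centralises $c_g^2$. We may therefore apply the morphism $\tau$ of Proposition~\ref{prop:group}(3), and form
\[\tfrac12(\tau\circ\sigma_1,\dots,\tau\circ\sigma_d)\colon\hat G_0\to(\tfrac12A)^d .\]
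This morphism is the identity on $\Z^d$. By Lemma~\ref{lem:rotation}(2), it equals the restriction of $\rho$. Thus $\rho(\hat G_0)\leq(\frac12A)^d$. The group $A$ is locally cyclic, so its index in $\frac12A$ is at most $2$. Hence $[G:G_1]\leq2^dd!$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and of its companions}\label{sec:proofs}

\begin{summary}
Each statement follows from a suitable choice of $A$ and $Y$. For sharpness, we also check that the finite groups acting smoothly on a given manifold can be listed.
\end{summary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\leq\Q$ be generated by $1$ and the numbers $1/p$ for $p\in P$. Then $A/\Z\cong\bigoplus_{p\in P}\Z/p$, and an enumeration of $P$ gives one of $A$. Take $d=n-6$ and $M=E\times\Sph^2$. This $n$-manifold is computable by Lemma~\ref{lem:effective}.

Part (1) follows from Lemma~\ref{lem:theta} and Proposition~\ref{prop:transfer}.

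Let $C$ be the constant of Proposition~\ref{prop:obstruction} for $Y=\Sph^2$. Let $p>C$ be a prime outside $P$, and let $G\leq\Homeo(M)$ be a finite $p$-group. Then $G$ has no proper subgroup of index at most $C$, so $G=G_1$. As $(A/\Z)^d$ has no element of order $p$, also $G_1=K$. So $G$ has an abelian subgroup of index at most $C$, which must be $G$ itself. This proves (2).

If $P$ is finite, then so is $A/\Z$. By Proposition~\ref{prop:obstruction}, every finite subgroup of $\Homeo(M)$ then has an abelian subgroup of index at most $C^2|A/\Z|^d$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $A$ be generated by $1$ and the numbers $1/j$ for those $j\geq1$ for which $W_e$ has at least $j$ elements. An enumeration of $A$ can be computed from $e$. Take $d$ and $Y$ from Theorem~\ref{thm:Szabo}, and put $M_e=E\times Y$. The manifold $Y$ is simply connected and $\chi(Y)=(t+1)^r\neq0$.

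If $W_e$ is finite, then $A/\Z$ is finite, and $\Homeo(M_e)$ is Jordan by Proposition~\ref{prop:obstruction}. If $W_e$ is infinite, then $A=\Q$. In that case Proposition~\ref{prop:transfer} applies to all the actions of Theorem~\ref{thm:Szabo}.
\end{proof}

\begin{lem}\label{lem:enumerate}
There is an algorithm which, given a code of a closed manifold $M$, enumerates the finite groups that embed in $\Diff(M)$.
\end{lem}

\begin{proof}
Identify $M$ with the semialgebraic set defined by the code. We claim that a finite group $G$ embeds in $\Diff(M)$ if and only if it acts faithfully on $M$ by semialgebraic $C^1$-diffeomorphisms.

Every $C^1$ action of a finite group on a closed manifold is $C^1$-conjugate to a smooth one \cite{Palais}, which gives one implication. Conversely, every closed smooth $G$-manifold is equivariantly diffeomorphic to an invariant Nash submanifold $M'$ of a linear representation of $G$ \cite{Kawakami}. Approximate the diffeomorphism $M\to M'$ in the $C^1$ topology by a polynomial map, and compose with the nearest point retraction onto $M'$. This yields a semialgebraic $C^1$-diffeomorphism $M\to M'$. Transporting the action along it proves the claim.

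For given $G$ and $b\in\N$, consider the existence of such an action whose graphs are described by at most $b$ polynomials of degree at most $b$. This is a first order statement about $\R$, so it is decidable by the Tarski--Seidenberg theorem. Run through all pairs $(G,b)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
(1) The group $\Diff(M)$ is Jordan if and only if there exists $J$ such that for all $b$, every group listed in the first $b$ steps of Lemma~\ref{lem:enumerate} has an abelian subgroup of index at most $J$. This is a $\Sigma^0_2$ condition.

For hardness, let $p_0<p_1<\cdots$ be the odd primes. Let $M_e$ be the manifold that Theorem~\ref{thm:main} assigns to $\{p_j:j\in W_e\}$. Subgroups of Jordan groups are Jordan. So each of $\Diff(M_e)$ and $\Homeo(M_e)$ is Jordan exactly when $W_e$ is finite.

(2) By Lemma~\ref{lem:enumerate}, $\Exc(\Diff(M))$ is recursively enumerable, and so is any finite modification of it. Conversely, remove $2$ from a given recursively enumerable set of primes and apply Theorem~\ref{thm:main}.
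\end{proof}

\section{Low dimensions and Theorem~\ref{thm:low}}\label{sec:low}

\begin{summary}
Taking the connected sum with a homology sphere destroys the large translations of $\T^d\times\Sph^2$, unless the homology sphere is simply connected. By a theorem of Novikov, no algorithm tells which case occurs.
\end{summary}

\subsection{Connected sums with homology spheres}

\begin{prop}\label{prop:connectedSum}
Let $d\geq2$, and let $\Sigma$ be a closed smooth integral homology $(d+2)$-sphere with $\pi_1(\Sigma)\neq1$. Then $M=(\T^d\times\Sph^2)\mathbin{\#}\Sigma$ has a Jordan homeomorphism group.
\end{prop}

\begin{proof}
Let $\hat M$ be the $\Z^d$-covering induced by the map $M\to\T^d$ that collapses $\Sigma$ and projects. It is the connected sum of $\R^d\times\Sph^2$ with copies of $\Sigma$ indexed by $\Z^d$. By the Mayer--Vietoris sequence, $\hat M$ has the integral homology of $\Sph^2$. So $\Homeo(\hat M)$ is Jordan by Theorem~\ref{thm:euler}. In view of Lemma~\ref{lem:rotation}, it suffices to bound $[G:K]=[\rho(\hat G):\Z^d]$ for admissible $G$.

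By Grushko's theorem, $\pi_1(\Sigma)$ is a free product of finitely many freely indecomposable groups, say $l\geq1$ of them. They are perfect, so none is infinite cyclic. Thus $\pi_1(\hat M)$ is a free product as in Lemma~\ref{lem:freeProduct}, indexed by $I=\Z^d\times\{1,\dots,l\}$. The group $\hat G$ acts on $I$ through $\Out(\pi_1(\hat M))$. Its subgroup $\Z^d$ acts freely, with $l$ orbits.

Let $S\leq\hat G$ be the stabiliser of a point of $I$. Then $S\cap\Z^d$ is trivial, so $S$ is finite and $\rho(S)=0$. The $\hat G$-orbit of the point splits into $[\hat G:S\Z^d]$ orbits of $\Z^d$. Therefore
\[[\rho(\hat G):\Z^d]\leq[\hat G:S\Z^d]\leq l .\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

\begin{thm}[{Novikov, see \cite[\S10]{VKF} and \cite{CL}}]\label{thm:Novikov}
For every $n\geq5$, there is an algorithm assigning to each $e\in\N$ a closed smooth integral homology $n$-sphere $\Sigma_e$ that is simply connected if and only if $W_e\neq\emptyset$.
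\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Orient $\Sigma_e$, and let
\[M_e=(\T^{n-2}\times\Sph^2)\mathbin{\#}\Sigma_e\mathbin{\#}(-\Sigma_e).\]
This manifold has the required homology. If $W_e=\emptyset$, then $\Homeo(M_e)$ is Jordan by Proposition~\ref{prop:connectedSum}.

If $W_e\neq\emptyset$, then $\Sigma_e$ is a homotopy sphere, so $\Sigma_e\mathbin{\#}(-\Sigma_e)$ is $h$-cobordant to $\Sph^n$ \cite[\S2]{KM}. As $n\geq5$, it is diffeomorphic to $\Sph^n$ by the $h$-cobordism theorem. Hence $M_e$ is diffeomorphic to $\T^{n-2}\times\Sph^2$. By Lemma~\ref{lem:theta}, every odd prime is exceptional for $\Diff(M_e)$, so this group is not Jordan.

The last assertion follows because $\{e:W_e=\emptyset\}$ is undecidable.
\end{proof}

\end{document}
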